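\documentclass{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}

\title{Faber--Krahn inequalities for linear kinetic equations:\\ a Gaussian rearrangement approach}
\author{Claude}
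\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which absorbing container of a given volume loses particles most slowly when they obey a linear kinetic equation. For kinetic (possibly fractional) Fokker--Planck equations, and for a class of relaxation equations including BGK, we prove that the ball retains the most mass at every time. In the Fokker--Planck case the ball is the only minimiser of the principal eigenvalue, and the deficit controls a power of the Fraenkel asymmetry, for all open sets of finite measure. For one-speed transport with forward-peaked Henyey--Greenstein scattering we show that the ball is not optimal, even among convex bodies. The isoperimetric results previously available in transport theory concern one-speed isotropic scattering.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is about the effect of the shape of a domain on the decay of solutions to
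\begin{equation}\label{eq:kin}
\partial_t f+v\cdot\nabla_x f=\LL f \quad\text{for } x\in\Omega,
\qquad f=0\quad\text{on the incoming boundary}.
\end{equation}
Here $f=f(t,x,v)$ is a density of particles, $\Omega\subset\R^d$ is an open set with $0<|\Omega|<\infty$, and particles are lost when they reach $\partial\Omega$. Three families of collision operators will be considered:
\begin{enumerate}[(I)]
\item the \emph{relaxation operators}
\[
\LL f=\int_{\R^d}G(v-\alpha v')f(v')\dd v'-f+\gamma\operatorname{div}_v(vf);
\]
\item the \emph{(possibly fractional) Fokker--Planck operators}
\[
\LL f=-(-\Delta_v)^sf+\gamma\operatorname{div}_v(vf);
\]
\item the \emph{one-speed scattering operators}
\[
\LL f=\int_{\mathbb S^{d-1}}k_g(v,v')f(v')\dd v'-f,\qquad k_g(v,v')=\frac{1-g^2}{|v-gv'|^d}.
\]
\end{enumerate}
The assumptions are as follows.
\begin{itemize}
\item In (I), $v\in\R^d$, $\alpha\in\R$, $\gamma\ge0$, and $G$ is a radial nonincreasing probability density. This covers the BGK operator ($\alpha=\gamma=0$), the Keilson--Storer operator ($|\alpha|<1$, $\gamma=0$, $G$ Gaussian) and the nonlocal Fokker--Planck operator ($\alpha=\gamma=1$).
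\item In (II), $v\in\R^d$, $s\in(0,1]$ and $\gamma\geq0$. For $s=1$ this gives Kramers' equation if $\gamma>0$ and Kolmogorov's equation if $\gamma=0$.
\item In (III), $d\ge2$, $v\in\mathbb S^{d-1}$, the measure on the sphere is normalised, and $g\in[0,1)$ is the mean cosine of the scattering angle. For $d=3$, $k_g$ is the Henyey--Greenstein kernel. Isotropic scattering is $g=0$.
\end{itemize}

Since $\partial\Omega$ may be rough, the solution of \eqref{eq:kin} is defined as the law of the associated stochastic process, killed when its position leaves $\Omega$. For Kramers' equation in a smooth bounded domain this agrees with the classical notion \cite{LRR1}. Let $\M$ be the standard Maxwellian in cases (I) and (II), and $\M=1$ in case (III). For the solution with initial datum $\one_\Omega(x)\M(v)$ we set
\[
Q_\Omega(t):=\iint f(t,x,v)\dd x\dd v,\qquad
\lambda(\Omega):=-\limsup_{t\to\infty}\frac1t\log Q_\Omega(t).
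\]
We write $B_\varrho(y)$ for open balls, $B_\varrho=B_\varrho(0)$, and $B=B_R$ for the ball with $|B|=|\Omega|$. The Fraenkel asymmetry of $\Omega$ is
\[
\A(\Omega):=\inf_{y\in\R^d}\frac{|\Omega\,\triangle\,B_R(y)|}{|\Omega|}.
\]
The problem is to decide whether the Faber--Krahn inequality $\lambda(\Omega)\ge\lambda(B)$ holds. In transport theory this asks whether the ball is the body of smallest critical size. For Kramers' equation, $\lambda(\Omega)$ is the exit rate of Langevin dynamics from its quasi-stationary state in $\Omega$.

Let us review what is known. For the heat equation the inequality is classical. Luttinger \cite{Lut} strengthened it to a comparison at all times, by a method which became the rearrangement inequality of \cite{BLL} (see also \cite{Rog}). This method was extended to L\'evy processes in \cite{BLM,BM}, and equality cases for Brownian exit times were studied in \cite{BS}. Stability in terms of $\A(\Omega)^4$ was proved in \cite{FMP}. The optimal power $2$ was reached in \cite{BDV}, and recently in \cite{GNR} for the fractional Laplacian. These stability proofs rest on the variational characterisation of the eigenvalue. Non-self-adjoint operators were treated by Hamel, Nadirashvili and Russ \cite{HNR}, under uniform ellipticity.

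For kinetic equations, Dresner \cite{Dre} proved in 1961 isoperimetric inequalities for the critical multiplication and the non-escape probability of a bare body, in one-speed theory with isotropic scattering. See also Suragan \cite{Sur} for the Faber--Krahn inequality for the one-speed operator. Isotropic scattering erases the velocity at each collision, so the criticality problem reduces to a symmetric integral equation in $x$ alone, to which classical symmetrisation applies. This reduction is lost as soon as the velocity has memory. For the operators (II), the principal eigenvalue and the quasi-stationary distribution have been constructed in \cite{LRR2,GNW} for $s=1$ and in \cite{BGNW} for stable noise. To our knowledge the optimal shape has not been determined for any of these operators, or for anisotropic scattering. Our main result settles the Faber--Krahn question for the three families above.

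\begin{theorem}[Optimality of the ball -- summary]\label{thm:main}
Let $\Omega\subset\R^d$ be open, with $0<|\Omega|<\infty$.
\begin{enumerate}[(a)]
\item In cases {\rm(I)} and {\rm(II)}, $Q_\Omega(t)\le Q_B(t)$ for all $t\ge0$. In particular $\lambda(\Omega)\ge\lambda(B)$.
\item In case {\rm(II)}, $e^{-\lambda(\Omega)}$ is the principal eigenvalue of the solution operator at time one. There exist $\kappa=\kappa(d,s)>0$ and $c=c(d,s,\gamma,|\Omega|)>0$ such that
\[
\lambda(\Omega)-\lambda(B)\ge c\,\A(\Omega)^\kappa .
\]
Hence $\lambda(\Omega)=\lambda(B)$ only if $\Omega$ is a ball up to a null set.
\item In case {\rm(III)}, fix the volume. Then $\lambda(B)$ is bounded below by a positive constant independent of $g$, whereas the infimum of $\lambda$ over convex open sets of that volume tends to $0$ as $g\to1$.
\end{enumerate}
The detailed statements are Theorems \ref{thm:comparison}, \ref{thm:FP} and \ref{thm:needle}.
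\end{theorem}

Adding a multiplication term $\nu f$ to the right-hand side of \eqref{eq:kin} multiplies solutions by $e^{\nu t}$. Call $\Omega$ \emph{supercritical} if $\lambda(\Omega)<\nu$. The classical one-speed problem with $c_*>1$ secondary particles per collision is case (III) with $\nu=1-1/c_*$, after $t$ and $x$ are rescaled by $c_*$. Theorems \ref{thm:comparison} and \ref{thm:needle} give the following at once.

\begin{corollary}[Critical size]
Let $\nu>0$. In cases {\rm(I)} and {\rm(II)}, if $\Omega$ is supercritical then so is $B$. In case {\rm(III)} there is $R_\nu>0$, independent of $g$, such that no ball of radius at most $R_\nu$ is supercritical, while the infimum of the volumes of supercritical convex sets tends to $0$ as $g\to1$.
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
\textbf{Operator} & $\lambda(\Omega)\ge\lambda(B)$ & \textbf{Further information} & \textbf{Theorem}\\
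\midrule
(I) Relaxation & true & $Q_\Omega(t)=Q_B(t)$ only for balls & \ref{thm:comparison}\\
(II) Fokker--Planck & true & deficit at least $c\,\A(\Omega)^\kappa$ & \ref{thm:comparison}, \ref{thm:FP}\\
(III) One-speed, $g$ near $1$ & false & thin convex sets do better & \ref{thm:needle}\\
\bottomrule
\end{tabular}
\caption{Overview of the three cases.}
\end{table}

\paragraph{Additional comments}
Part (b) needs no regularity, boundedness or connectedness of $\Omega$, and $c$ depends on $\Omega$ only through its volume. The exponent $\kappa$ produced by the proof is large, and we do not claim that it is optimal. Part (b) cannot hold throughout case (I): for the BGK equation all domains of small diameter have the same decay rate (Remark \ref{rem:corngold}). Integrating (a) in time shows that the ball also maximises the mean exit time, which is the kinetic form of Saint-Venant's inequality.

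\paragraph{Strategy of the proof}
In cases (I) and (II) we condition on the collision times, or on the subordinator of the stable noise. The whole trajectory then becomes a linear combination of independent radial vectors with \emph{scalar} coefficients. The Brascamp--Lieb--Luttinger inequality applies to such trajectories although the position is not a Markov process, and this gives (a).

For (b), we cut time into blocks and measure the spread of the trajectory in each block by a quadratic form $H$. In the ball, a surviving trajectory has a typical spread $\sigma^2$ per unit time. In $\Omega$, a larger spread is exponentially unlikely. Indeed, the weight $e^{\e H}$ only replaces one Gaussian law by another, so the comparison with the ball persists. A spread close to or below $\sigma^2$ is also exponentially unlikely, because an asymmetric set has less room than the ball around every centre. No typical behaviour is left, so the mass in $\Omega$ decays strictly faster. This argument uses spectral information on the ball only.

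For (c) we exhibit a thin needle, along which a particle travels back and forth at a small cost per unit time.

\paragraph{Perspectives}
By analogy with \cite{BDV,GNR}, one may expect (b) to hold with $\kappa=2$. The linear Boltzmann operator for hard spheres is not covered, since its trajectories lack the scalar structure used here. We also leave open the optimal shape when scattering is anisotropic but all new particles are emitted isotropically.

\paragraph{Plan of the paper}
Section \ref{sec:rearr} describes the processes and proves the comparison with the ball. Section \ref{sec:FP} contains the stability estimate for the Fokker--Planck operators. Section \ref{sec:one} treats one-speed scattering.

\section{Stochastic interpretation and rearrangement}\label{sec:rearr}

Let $Z_t=(X_t,V_t)$ be the process associated with \eqref{eq:kin}, started at $z=(x,v)$, and let $\tau_\Omega:=\inf\{t\ge0:X_t\notin\Omega\}$. The solution with datum $f_0$ is defined by
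\[
\int u\,f(t)\dd z=\int f_0(z)\,\E_z[u(Z_t);\tau_\Omega>t]\dd z
\]
for all bounded Borel functions $u$. We set $a(t):=\int_0^te^{-\gamma r}\dd r$.

In case (I), let $t_1<t_2<\cdots$ be a Poisson process of rate one, let $n(t)$ count its points up to time $t$, and let $\xi_1,\xi_2,\dots$ be independent with density $G$. The velocity solves $\dot V=-\gamma V$ between collisions and jumps from $V$ to $\alpha V+\xi_j$ at time $t_j$. Thus, with $0^0=1$,
\begin{equation}\label{eq:procI}
V_t=\alpha^{n(t)}e^{-\gamma t}v+\sum_{j\le n(t)}\alpha^{n(t)-j}e^{-\gamma(t-t_j)}\xi_j,
\qquad X_t=x+\int_0^tV_r\dd r .
\end{equation}
Averaging over the $t_j$ gives the Dyson series of the equation. For the BGK and nonlocal Fokker--Planck operators in the whole space, the terms of this series are computed as explicit convolutions by Ca\~nizo, Mischler and Tassi \cite{CMT}. Formula \eqref{eq:procI} is the corresponding representation of the full trajectory.

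In case (II), let $W$ be the Brownian motion with generator $\Delta$. Let $S$ be an independent subordinator with $\E e^{-\theta S_t}=e^{-t\theta^s}$, so that $S_t=t$ if $s=1$. Then $L_t:=W_{S_t}$ is the L\'evy process with generator $-(-\Delta)^s$, and
\begin{equation}\label{eq:procII}
\begin{gathered}
X_t=x+a(t)v+Y_t,\qquad V_t=e^{-\gamma t}v+L_t-\gamma Y_t,\\
Y_t:=\int_0^te^{-\gamma(t-r)}L_r\dd r=\int_0^ta(t-r)\dd L_r .
\end{gathered}
\end{equation}
Given $S$, the process $Y$ is a centred Gaussian process whose $d$ coordinates are independent and identically distributed.

\begin{definition}
A \emph{scalar motion} on $[0,T]$ is a family of processes $X_t=x+A(t)v+Y_t$, indexed by $(x,v)\in\R^{2d}$, with the following properties. The function $A$ is deterministic, real and continuous, with $A(0)=0$. The process $Y$ is continuous, does not depend on $(x,v)$, and $Y_0=0$. Finally, every finite marginal $(Y_{r_i})_i$ has the law of $(\sum_jc_{ij}\xi_j)_i$, where $c_{ij}\in\R$ and the $\xi_j\in\R^d$ are finitely many independent vectors with radial nonincreasing densities.
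\end{definition}

In case (I), $X$ is a scalar motion conditionally on the collision times. In case (II) it is one conditionally on $S$: take the $\xi_j$ standard Gaussian and $(c_{ij})$ a square root of the covariance matrix of one coordinate.

For a Borel set $E$ of finite measure, $E^*$ is the centred open ball of the same measure. For $w\ge0$ with level sets of finite measure, $w^*:=\int_0^\infty\one_{\{w>\vartheta\}^*}\dd\vartheta$. The Brascamp--Lieb--Luttinger inequality (\cite{BLL}, \cite[Theorem 3.8]{LL}) states that, for such functions $w_i$ on $\R^d$ and a real matrix $(b_{ij})$ with nonzero rows,
\begin{equation}\label{eq:BLL}
\int_{(\R^d)^N}\prod_iw_i\Big(\sum_{j=1}^Nb_{ij}y_j\Big)\dd y
\le\int_{(\R^d)^N}\prod_iw_i^*\Big(\sum_{j=1}^Nb_{ij}y_j\Big)\dd y .
\end{equation}
We apply it after discretising time, as in \cite{Lut}. Its combination with subordination goes back to \cite{BLM}.

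\begin{lemma}[Comparison lemma]\label{lem:comp}
Let $X$ be a scalar motion and $r_1,\dots,r_l\in[0,T]$. Let $\rho_0,F\ge0$ be integrable and let $w_1,\dots,w_l\ge0$ be bounded and Borel. Assume that $\rho_0$ and the $w_i$ vanish outside $\Omega$. Then
\[
\iint\rho_0(x)F(v)\,\E\Big[\prod_iw_i(X_{r_i});\tau_\Omega>T\Big]\dd x\dd v
\le\iint\rho_0^*(x)F^*(v)\,\E\Big[\prod_iw_i^*(X_{r_i});\tau_B>T\Big]\dd x\dd v .
\]
\end{lemma}

\begin{proof}
Let $\mathcal K\subset\Omega$ be compact. Then $|\mathcal K|<|\Omega|$, so the closure of $\mathcal K^*$ is contained in $B$. Let $\mathcal D_n:=\{j2^{-n}T:0\le j\le2^n\}$. The expression
\[
\iint\rho_0(x)F(v)\,\E\Big[\prod_iw_i(X_{r_i})\prod_{r\in\mathcal D_n}\one_{\mathcal K}(X_r)\Big]\dd x\dd v
\]
is an integral of the form \eqref{eq:BLL} in the variables $x,v,\xi_1,\xi_2,\dots$. The densities of the $\xi_j$ coincide with their rearrangements. Hence the expression does not decrease if $\rho_0,F,w_i,\mathcal K$ are replaced by $\rho_0^*,F^*,w_i^*,\mathcal K^*$.

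The product over $\mathcal D_n$ is at least the indicator of $\{X([0,T])\subset\mathcal K\}$. By continuity of the paths, the rearranged product decreases as $n\to\infty$ to a limit which is at most the indicator of $\{\tau_B>T\}$. Dominated convergence gives the claim with $\{X([0,T])\subset\mathcal K\}$ in place of $\{\tau_\Omega>T\}$. To conclude, let $\mathcal K$ increase along a sequence of compact sets whose interiors exhaust $\Omega$.
\end{proof}

\begin{theorem}\label{thm:comparison}
Let $\LL$ be as in {\rm(I)} or {\rm(II)}, and let $\rho_0,F$ be as in Lemma \ref{lem:comp}. Let $f$ solve \eqref{eq:kin} in $\Omega$ with datum $\rho_0(x)F(v)$, and let $f^\sharp$ solve it in $B$ with datum $\rho_0^*(x)F^*(v)$. Then, for every $t\ge0$ and every Borel set $E$ of finite measure,
\[
\int_E\int_{\R^d}f(t)\dd v\dd x\le\int_{E^*}\int_{\R^d}f^\sharp(t)\dd v\dd x .
\]
In particular $Q_\Omega(t)\le Q_B(t)$. In case {\rm(I)}, if $Q_\Omega(t)=Q_B(t)$ for some $t>0$, then $\Omega$ is a ball up to a null set.
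\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:comp} conditionally on the collision times or on $S$, with $T=r_1=t$ and $w_1=\one_{E\cap\Omega}$, and average.

Assume now that $Q_\Omega(t)=Q_B(t)$ in case (I). The conditional inequalities are then almost surely equalities. This applies to the event that no collision occurs before $t$, which has probability $e^{-t}$ and on which $X_r=x+a(r)v$. Since $B$ is convex, we get
\[
\iint\one_B(x)\M(v)\one_B(x+a(t)v)\dd x\dd v\le\iint\one_\Omega(x)\M(v)\one_\Omega(x+a(t)v)\dd x\dd v .
\]
This is a case of equality in Riesz's inequality with a strictly decreasing radial kernel. By \cite[Theorem 3.9]{LL}, $\one_\Omega$ is almost everywhere a translate of $\one_B$.
\end{proof}

\begin{remark}\label{rem:corngold}
Take $d\ge2$, $\alpha=\gamma=0$ and $G=\M$, and suppose that $q:=\operatorname{diam}(\Omega)\int\M(v)|v|^{-1}\dd v<1$. Each free flight of a surviving particle has length at most $\operatorname{diam}(\Omega)$. Integrating over the durations of the flights gives $\int_0^\infty e^tQ_\Omega(t)\dd t\le|\Omega|\sum_{n\ge1}q^n<\infty$. The particles which never collide give $Q_\Omega(t)\ge ce^{-t}t^{-d}$ for large $t$. Thus $\lambda(\Omega)=1$ whatever the shape of $\Omega$. This is the Corngold limit of neutron thermalisation \cite{Cor}.
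\end{remark}

The next lemma will allow us to use Lemma \ref{lem:comp} with weights that grow at infinity.

\begin{lemma}[Gaussian tilting]\label{lem:tilt}
Let $Y$ be a continuous centred Gaussian process in $\R^d$ with independent, identically distributed coordinates. Let $\Psi=\sum_{i,j}b_{ij}\,Y_{r_i}\cdot Y_{r_j}$ be a finite sum with real coefficients and $\E e^\Psi<\infty$. Under the probability with density $e^\Psi/\E e^\Psi$, the process $Y$ has the same properties.
\end{lemma}

\begin{proof}
Write a finite marginal which includes the times $r_i$ as $(\sum_jc_{ij}\xi_j)_i$, with standard Gaussian $\xi_j$. The tilted density of $(\xi_j)_j$ is a product of $d$ identical factors, one for each coordinate. Each factor is an integrable exponential of a quadratic form, hence a centred Gaussian density. Continuity of the paths is preserved by absolute continuity.
\end{proof}

\section{The kinetic Fokker--Planck equation}\label{sec:FP}

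Throughout this section $\LL$ is as in (II). Let $D:=\Omega\times\R^d$ and
\[
P_tu(z):=\E_z[u(Z_t);\tau_\Omega>t],\qquad z\in D,\qquad P:=P_1 .
\]
The solution operator of \eqref{eq:kin} is the adjoint $P_t^*$. Scalar products and operator norms refer to $L^2(D,\dd x\dd v)$. Unless stated otherwise, the constants $c,C>0$ depend only on $d,s,\gamma,R$.

\begin{theorem}\label{thm:FP}
Let $s\in(0,1]$, $\gamma\ge0$ and $R>0$. For every open set $\Omega$ with $|\Omega|=|B_R|$, the number $e^{-\lambda(\Omega)}$ is the spectral radius of the compact operator $P$, and is an eigenvalue with a nonnegative eigenfunction. Moreover,
\[
\lambda(\Omega)-\lambda(B)\ge c\,\A(\Omega)^\kappa,
\]
where $\kappa>0$ depends only on $d$ and $s$.
\end{theorem}

\subsection{Preliminary results}

Compactness, the strong Feller property and irreducibility of the killed semigroup are known in various settings \cite{LRR2,GNW,BGNW}. We give short proofs of the versions we need. In Lemmas \ref{lem:kernel} and \ref{lem:pos} we allow any $\gamma\in\R$ in \eqref{eq:procII}, because time reversal changes its sign.

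\subsubsection{The killed semigroup}

Let $\widetilde P_t$ be the killed semigroup with $-\gamma$ in place of $\gamma$, and let $Ju(x,v):=u(x,-v)$.

\begin{lemma}\label{lem:kernel}
Let $t>0$.
\begin{enumerate}[(i)]
\item $P_t$ has a kernel $p_t$ with $0\le p_t\le C_t$ and $\iint p_t(x,v,x',v')\dd v\dd v'\le a(t)^{-d}$. In particular $P_t$ is Hilbert--Schmidt, maps $L^2$ into $L^\infty$, and $P_t1\in L^1\cap L^\infty$.
\item For every bounded Borel $w=w(x)\ge0$ on $\Omega$, $\|PwP\|\le C\|w\|_{L^1(\Omega)}$.
\item If $u$ is bounded, then $P_tu$ is continuous on $D$.
\item $P_t^*=e^{d\gamma t}J\widetilde P_tJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vector $Z_t-(x+a(t)v,e^{-\gamma t}v)$ has characteristic function
\[
(\xi,\xi')\mapsto\exp\Big(-\int_0^t|a(r)\xi+e^{-\gamma r}\xi'|^{2s}\dd r\Big).
\]
The integral is continuous, homogeneous of degree $2s$, and positive away from the origin. The characteristic function is therefore integrable, and the vector has a bounded density $q_t$. Killing only decreases the law of $Z_t$, so
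\[
0\le p_t(x,v,x',v')\le q_t\big(x'-x-a(t)v,\;v'-e^{-\gamma t}v\big).
\]
Integration in $v'$ and then in $v$ gives the stated bound. Hence $p_t\in L^1\cap L^\infty(D\times D)$. Together with $\int p_t(z,z')\dd z'\le1$, this gives the remaining claims.

(ii) By (i), the squared Hilbert--Schmidt norms of $Pw^{1/2}$ and $w^{1/2}P$ are at most $C_1a(1)^{-d}|\Omega|\,\|w\|_{L^1}$.

(iii) For $0<r<t$, the function $z\mapsto\E_z[(\one_DP_{t-r}u)(Z_r)]$ is continuous, because translations are continuous on $L^1$ and $q_r\in L^1$. It differs from $P_tu(z)$ by at most $\|u\|_\infty\PP_z(\tau_\Omega\le r)$. By \eqref{eq:procII}, this tends to $0$ with $r$, locally uniformly in $D$.

(iv) For a fixed path of $L$, the map $z\mapsto Z_t$ is an affine bijection with Jacobian $e^{-d\gamma t}$. The reversed trajectory $(X_{t-r},-V_{(t-r)^-})$ is of the form \eqref{eq:procII}, with $-\gamma$ in place of $\gamma$ and with noise $L_t-L_{(t-r)^-}$. This noise has the same law as $L$ on $[0,t]$. The formula follows by changing variables from $z$ to $Z_t$ in $\langle u',P_tu\rangle$.
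\end{proof}

\subsubsection{Positivity in the ball}

We use the following support property. If $\Lambda:[0,t]\to\R^d$ is continuous and $\Lambda(0)=0$, then
\begin{equation}\label{eq:support}
\PP\Big(\sup_{r\le t}|L_r-\Lambda(r)|<\delta\Big)>0\qquad\text{for all }\delta>0 .
\end{equation}
To see this, choose a partition $(r_i)$ of $[0,t]$ on whose intervals $\Lambda$ oscillates by less than $\delta/2$. Condition on $S$, which is strictly increasing. Let $\omega$ be piecewise affine with $\omega(S_{r_i})=\Lambda(r_i)$. Then $|\omega(S_r)-\Lambda(r)|<\delta/2$ for all $r\le t$, and $W$ stays within $\delta/2$ of $\omega$ on $[0,S_t]$ with positive probability.

\begin{lemma}\label{lem:pos}
Let $\Omega=B$, and let $u\ge0$ be bounded and not almost everywhere zero.
\begin{enumerate}[(i)]
\item $P_tu>0$ at every point of $D$, for all $t>0$.
\item There are $\kappa_0=\kappa_0(d,s)>0$ and $c_u>0$ such that
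\[
Pu(x,v)\ge c_uh^{\kappa_0}\qquad\text{whenever } 0<h\le R/2,\quad|x|\le R-h,\quad|v|\le h .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Any two points $z=(x,v)$ and $z'$ of $D$ are the values of $(\chi,\dot\chi)$ at times $0$ and $t$, for some $C^1$ curve $\chi$ in $B$. This curve is the trajectory \eqref{eq:procII} driven by $\Lambda=\dot\chi-v+\gamma(\chi-x)$. Trajectories depend continuously on the noise in the uniform norm. By \eqref{eq:support}, $P_t\one_O>0$ everywhere for each nonempty open set $O\subset D$. The same holds for $\widetilde P_t$, so $P_t^*1>0$. Hence $\int P_{t/2}u=\langle P_{t/2}^*1,u\rangle>0$. Being continuous, $P_{t/2}u$ is bounded below by a positive constant on some open set, and (i) follows from $P_t=P_{t/2}P_{t/2}$.

(ii) For $|x|\le R/2$ the claim follows from (i), continuity and compactness. Let $|x|>R/2$ and $e:=-x/|x|$. Put $\beta:=1/(2s)$, the self-similarity index of $L$, and $\Theta(t):=\int_0^te^{-\gamma r}(t-r)^\beta\dd r$, which is increasing. Fix $t_0\in(0,1/2]$ with
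\[
a(t_0)\le1/4,\qquad\Theta(t_0)\le R/2,\qquad e^{|\gamma|t_0}\le2 .
\]
Let $\ell:=2^{-n}t_0$, where $n\ge0$ is the least integer such that $\ell^{1+\beta}\le h/8$. Consider the event
\[
\mathcal F:=\big\{|L_r-r^\beta e|\le\tfrac12\max(r,\ell)^\beta\text{ for all }r\le t_0\big\}.
\]
On $\mathcal F$, for $t\le t_0$, we have $|Y_t-\Theta(t)e|\le\frac12\Theta(t)+h/8$. Since $|x+\Theta(t)e|=|x|-\Theta(t)$,
\[
|X_t|\le|x|-\Theta(t)+\tfrac h4+\tfrac12\Theta(t)+\tfrac h8<R-\tfrac12\Theta(t).
\]
Also $|V_{t_0}|\le C$ on $\mathcal F$. The particle thus survives up to $t_0$, and $Z_{t_0}$ lies in a compact set $\mathcal K\subset D$ independent of $h,x,v$. Therefore $Pu(x,v)\ge\PP(\mathcal F)\min_{\mathcal K}P_{1-t_0}u$, and the minimum is positive.

It remains to estimate $\PP(\mathcal F)$. Let $r_0:=0$ and $r_i:=2^{i-1}\ell$ for $1\le i\le n+1$. Let $\delta:=(1-2^{-\beta})2^{-\beta-1}$. For $0\le i\le n$ define
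\[
\mathcal F_i:=\big\{|L_r-L_{r_i}-(r^\beta-r_i^\beta)e|\le\delta r_{i+1}^\beta\text{ for all }r\in[r_i,r_{i+1}]\big\}.
\]
These events are independent. By scaling, isotropy and \eqref{eq:support}, each has probability at least some $p_*=p_*(d,s)\in(0,1)$. On their intersection, for $r\in[r_i,r_{i+1}]$,
\[
|L_r-r^\beta e|\le\delta\sum_{j\le i}r_{j+1}^\beta\le\frac{\delta\,r_{i+1}^\beta}{1-2^{-\beta}}\le\tfrac12\max(r,\ell)^\beta .
\]
Thus $\PP(\mathcal F)\ge p_*^{n+1}$. Since $2^{n(1+\beta)}\le C/h$, the claim holds with $\kappa_0=\log_2(1/p_*)/(1+\beta)$.
\end{proof}

\subsubsection{Spectral estimates}

From now on $\gamma\ge0$. Consider first $\Omega=B$. By Lemma \ref{lem:pos}(i), the kernel of $P$ is positive almost everywhere. Jentzsch's theorem \cite[Theorems V.5.2 and V.6.6]{Sch} states that a compact integral operator with such a kernel has a positive spectral radius, which is an algebraically simple eigenvalue with a positive eigenfunction and exceeds the modulus of every other eigenvalue. Writing this spectral radius as $e^{-\lambda_0}$, we obtain functions $\phi,\psi>0$ with
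\[
P\phi=e^{-\lambda_0}\phi,\qquad P^*\psi=e^{-\lambda_0}\psi,\qquad\langle\psi,\phi\rangle=1 .
\]
They are bounded, by Lemma \ref{lem:kernel}(i) and (iv). We define a probability measure on $B$ and its second moment by
\[
\mu(\mathrm dx):=\Big(\int\phi\psi\dd v\Big)\dd x,\qquad\sigma^2:=\int|x|^2\dd\mu .
\]

\begin{lemma}\label{lem:rate}
For any $\Omega$, the limit of $t^{-1}\log Q_\Omega(t)$ exists, and $e^{-\lambda(\Omega)}$ is the spectral radius of $P$. It is an eigenvalue with a nonnegative eigenfunction. In particular $\lambda(B)=\lambda_0$.
\end{lemma}

\begin{proof}
The spectral radius $\varrho$ of $P$ is at least that of a ball contained in $\Omega$, so $\varrho>0$. Since $P$ is compact and positive, the Krein--Rutman theorem gives a nonzero $u\ge0$ with $Pu=\varrho u$, and $u$ is bounded. We have $Q_\Omega(n)=\langle\M,P^n1\rangle$, with $\M,P1\in L^2(D)$. Hence
\[
\varrho^n\frac{\langle\M,u\rangle}{\|u\|_\infty}\le Q_\Omega(n)\le\|\M\|_2\,\|P^{n-1}\|\,\|P1\|_2 .
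\]
We conclude by the spectral radius formula and the monotonicity of $Q_\Omega$.
\end{proof}

\emph{In the rest of the section, $P$ always denotes the operator of the ball $B$.}

\begin{lemma}\label{lem:pert}
For every real operator $\Xi$ with $\|\Xi\|\le c$ and every integer $k\ge0$,
\begin{equation}\label{eq:pert1}
\|(P+\Xi)^k\|\le C\exp\Big(k\big[-\lambda_0+e^{\lambda_0}\langle\psi,\Xi\phi\rangle+C\|\Xi\|^2\big]\Big).
\end{equation}
In particular, if $u=u(x)$ is real and $\|u\|_\infty\le c$, then
\begin{equation}\label{eq:pert2}
\|(Pe^u)^k\|\le C\exp\Big(k\Big[-\lambda_0+\int u\dd\mu+C\|u\|_\infty^2\Big]\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix a centred circle of radius $\varrho_1<e^{-\lambda_0}$ which encloses the rest of the spectrum of $P$. For small $\Xi$, the resolvent of $P+\Xi$ is uniformly bounded on this circle. By perturbation theory for a simple isolated eigenvalue \cite[Chapter VII]{Kato}, the spectrum of $P+\Xi$ outside the circle is a single simple eigenvalue
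\[
\omega=e^{-\lambda_0}+\langle\psi,\Xi\phi\rangle+O(\|\Xi\|^2),
\]
with a uniformly bounded spectral projection. Cauchy's formula gives $\|(P+\Xi)^k\|\le C|\omega|^k+C\varrho_1^k$, which implies \eqref{eq:pert1}. For \eqref{eq:pert2}, take $\Xi=P(e^u-1)$ and note that $e^{\lambda_0}\langle\psi,\Xi\phi\rangle=\int(e^u-1)\dd\mu$.
\end{proof}

\subsubsection{The effect of asymmetry}

Assume that $\A:=\A(\Omega)>0$. Let $h:=R\A/(4d)\le R/2$, and define on $B$
\[
U(x):=\begin{cases}|x|^2&\text{if }|x|<R-2h,\\ R^2&\text{if }R-2h\le|x|<R.\end{cases}
\]

\begin{lemma}\label{lem:asym}
For all $y\in\R^d$ and $\theta>0$,
\begin{equation}\label{eq:asym1}
\big(\one_\Omega\,e^{-\theta|\cdot-y|^2}\big)^*\le\one_B\,e^{-\theta U}.
\end{equation}
Moreover, with $\kappa_1:=2\kappa_0+2d+1$,
\begin{equation}\label{eq:asym2}
\int U\dd\mu\ge\sigma^2+c\,\A^{\kappa_1}.
\end{equation}
\end{lemma}

\begin{proof}
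Let $w:=\one_\Omega e^{-\theta|\cdot-y|^2}$. Clearly $w^*(x)\le\one_B(x)e^{-\theta|x|^2}$. The set $\{w>e^{-\theta R^2}\}$ equals $\Omega\cap B_R(y)$, and
\[
|\Omega\cap B_R(y)|\le(1-\A/2)|B|=(1-2dh/R)|B|\le|B_{R-2h}| .
\]
Hence $w^*(x)\le e^{-\theta R^2}$ for $|x|\ge R-2h$, which proves \eqref{eq:asym1}.

We have $\phi=e^{\lambda_0}P\phi$ and $\psi=e^{\lambda_0+d\gamma}J\widetilde P_1J\psi$. By Lemma \ref{lem:pos}(ii), $\phi\psi\ge ch^{2\kappa_0}$ for $|x|\le R-h$ and $|v|\le h$. The shell $\{R-2h\le|x|\le R-h\}$ contains a ball of radius $h/2$, so its $\mu$-measure is at least $ch^{2\kappa_0+2d}$. On this shell $U-|x|^2\ge Rh$, and elsewhere $U-|x|^2\ge0$. This gives \eqref{eq:asym2}.
\end{proof}

\subsection{Main argument}

Set $\eta:=c_0\A^{\kappa_1}$, where $c_0=c_0(d,s,\gamma,R)>0$ is small. By \eqref{eq:asym2} we may assume that
\begin{equation}\label{eq:eta}
\sigma^2+3\eta\le\int U\dd\mu\le R^2 .
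\end{equation}
Since $\A\le2$, reducing $c_0$ makes $\eta$ smaller than any given constant depending on $d,s,\gamma,R$. We will do so finitely many times. The other parameters are
\begin{equation}\label{eq:param}
m:=\lceil\eta^{-4}\rceil,\qquad K:=\eta^{-6/s},\qquad\e:=\frac1{8m^4K},\qquad\theta:=\eta^2,\qquad\zeta:=\frac\eta{R^2}.
\end{equation}

Let $n\ge1$ and $T:=nm$. For $0\le k<n$, the $k$-th \emph{block} consists of the times $km+1,\dots,km+m$. Its \emph{spread} is the squared distance from the trajectory to the noiseless motions:
\[
H_k:=\min_{y,y'\in\R^d}\sum_{j=1}^m|X_{km+j}-y-a(j)y'|^2 .
\]
Call $j\in\{1,\dots,T\}$ \emph{bad} if $S_j-S_{j-1}>K$, and let $N$ be the number of bad times. A block is \emph{good} if it contains no bad time. (For $s=1$ all blocks are good.) Put
\[
H:=\sum_{k\text{ good}}H_k ,
\]
and cover the set of trajectories by three regions:
\begin{gather*}
E_1:=\{H\ge(\sigma^2+\eta)T\},\qquad
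E_2:=\{H<(\sigma^2+\eta)T,\ N\le\zeta n\},\qquad
E_3:=\{N>\zeta n\}.
\end{gather*}
For a random variable $\Psi\ge0$ we write
\[
[\Psi]_\Omega:=\int_\Omega\int_{\R^d}\M(v)\,\E_{x,v}[\Psi;\tau_\Omega>T+1]\dd v\dd x,
\]
so that $Q_\Omega(T+1)\le\sum_{i=1}^3[\one_{E_i}]_\Omega$. In the ball, the Markov property gives, for bounded $w_j=w_j(x)\ge0$,
\begin{equation}\label{eq:markov}
\Big[\prod_{j=1}^Tw_j(X_j)\Big]_B=\big\langle\M,(Pw_1)\cdots(Pw_T)P1\big\rangle\le C\,\|(Pw_1)\cdots(Pw_T)\| .
\end{equation}
We show that each region decays strictly faster than $e^{-\lambda_0T}$.

\subsubsection{The region of large spread}

\begin{proposition}\label{prop:E1}
$[\one_{E_1}]_\Omega\le C\exp\big(-(\lambda_0+\e\eta/2)T\big)$.
\end{proposition}

\begin{proof}
Condition on $S$, which determines the good blocks. By \eqref{eq:procII},
\[
X_{km+j}=X_{km}+a(j)V_{km}+Y^{(k)}_j,\qquad Y_j^{(k)}:=\int_{km}^{km+j}a(km+j-r)\dd L_r .
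\]
Hence $H_k\le\sum_j|Y_j^{(k)}|^2$, and the vectors $Y^{(k)}$ are independent centred Gaussians. On a good block $S_{km+m}-S_{km}\le mK$. Since $a(r)\le r$, the covariance matrix $\Sigma_k$ of one coordinate of $Y^{(k)}$ satisfies
\[
\operatorname{tr}\Sigma_k=2\sum_{j=1}^m\int_{km}^{km+j}a(km+j-r)^2\dd S_r\le2m^4K .
\]
Thus $2\e\operatorname{tr}\Sigma_k\le1/2$, and $\E[e^{\e H}\mid S]<\infty$.

Next, $x+a(km+j)v=(x+a(km)v)+a(j)e^{-\gamma km}v$ is a noiseless motion on each block. So $H$ does not depend on $(x,v)$, and it is a quadratic form in $Y_1,\dots,Y_T$ of the type in Lemma \ref{lem:tilt}. Under the conditional law tilted by $e^{\e H}$, the process $X$ is therefore still a scalar motion. We apply Lemma \ref{lem:comp} to it, multiply by $\E[e^{\e H}\mid S]$, and average over $S$. This yields
\[
[e^{\e H}]_\Omega\le[e^{\e H}]_B .
\]
Taking $y=y'=0$ in the definition of $H_k$ gives $H\le\sum_{j=1}^T|X_j|^2$. By \eqref{eq:markov} and \eqref{eq:pert2},
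\[
[\one_{E_1}]_\Omega\le e^{-\e(\sigma^2+\eta)T}[e^{\e H}]_B
\le Ce^{-\e(\sigma^2+\eta)T}\big\|(Pe^{\e|x|^2})^T\big\|
\le Ce^{(-\lambda_0-\e\eta+C\e^2)T}.
\]
Finally $\e\le\eta^{16}$, so $C\e^2\le\e\eta/2$ for small $\eta$.
\end{proof}

\subsubsection{The region of small spread}

\begin{proposition}\label{prop:E2}
$[\one_{E_2}]_\Omega\le C\exp\big(-(\lambda_0+\eta^3/2)T\big)$.
\end{proposition}

\begin{proof}
On $E_2$ the set $I$ of good blocks has at least $(1-\zeta)n$ elements. Summing over its possible values,
\begin{equation}\label{eq:E2a}
[\one_{E_2}]_\Omega\le e^{\theta(\sigma^2+\eta)T}\sum_{|I|\ge(1-\zeta)n}\Big[\prod_{k\in I}e^{-\theta H_k}\Big]_\Omega ,
\end{equation}
where the sets $I\subset\{0,\dots,n-1\}$ are now deterministic.

\smallskip\noindent\textbf{Removing the minimum.}
Let $\Gamma$ be the Gram matrix of the vectors $(1)_{j\le m}$ and $(a(j))_{j\le m}$ of $\R^m$. Then $0<\det\Gamma\le m^4$, and Gaussian integration gives
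\[
\iint\exp\Big(-\theta\sum_{j=1}^m|X_{km+j}-y-a(j)y'|^2\Big)\dd y\dd y'=\Big(\frac\pi\theta\Big)^d(\det\Gamma)^{-d/2}e^{-\theta H_k}.
\]
Set $w_j^{y,y'}(x):=\one_\Omega(x)e^{-\theta|x-y-a(j)y'|^2}$. On $\{\tau_\Omega>T+1\}$ we obtain
\begin{equation}\label{eq:E2b}
e^{-\theta H_k}\le\Big(\frac\theta\pi\Big)^dm^{2d}\iint\prod_{j=1}^mw_j^{y,y'}(X_{km+j})\dd y\dd y' .
\end{equation}
We use \eqref{eq:E2b} for each $k\in I$, with its own variables $(y_k,y_k')$. For fixed values of these variables we apply Lemma \ref{lem:comp} conditionally on $S$, average over $S$, and use \eqref{eq:markov}. The result is bounded by $C$ times a product of $n$ operator norms, one for each block.

\smallskip\noindent\textbf{Estimate of one block.}
A block $k\notin I$ contributes $\|P^m\|\le Ce^{-\lambda_0m}$. A block $k\in I$ contributes the norm of $(Pw_1^*)\cdots(Pw_m^*)$, where $w_j=w_j^{y_k,y_k'}$. All these operators are positive, so their norms are monotone in the weights. We bound $w_2^*$ and $w_4^*$ by $1$, and use \eqref{eq:asym1} for $j\ge5$. By Lemma \ref{lem:kernel}(ii), \eqref{eq:pert2} and \eqref{eq:eta},
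\begin{align*}
\|(Pw_1^*)\cdots(Pw_m^*)\|
&\le\|Pw_1^*P\|\,\|Pw_3^*P\|\,\|(Pe^{-\theta U})^{m-4}\|\\
&\le C\|w_1\|_{L^1}\|w_3\|_{L^1}\exp\Big(m\big[-\lambda_0-\theta(\sigma^2+3\eta)+C\theta^2\big]\Big).
\end{align*}
The change of variables $(y,y')\mapsto(y+a(1)y',y+a(3)y')$ gives
\[
\iint\|w_1^{y,y'}\|_{L^1}\|w_3^{y,y'}\|_{L^1}\dd y\dd y'=\frac{|\Omega|^2}{(a(3)-a(1))^d}\Big(\frac\pi\theta\Big)^d .
\]
The powers of $\theta$ cancel against those in \eqref{eq:E2b}. Each block $k\in I$ therefore contributes at most
\[
Cm^{2d}\exp\Big(m\big[-\lambda_0-\theta(\sigma^2+3\eta)+C\theta^2\big]\Big).
\]

\smallskip\noindent\textbf{Final estimate.}
There are at most $2^n$ terms in \eqref{eq:E2a}, so
\[
[\one_{E_2}]_\Omega\le C\exp\Big(T\Big[-\lambda_0+\theta(\sigma^2+\eta)-(1-\zeta)\theta(\sigma^2+3\eta)+C\theta^2+\frac{\log(Cm^{2d})}m\Big]\Big).
\]
By \eqref{eq:eta}, $\zeta(\sigma^2+3\eta)\le\eta$. With the choices \eqref{eq:param}, the square bracket is at most $-\lambda_0-\eta^3+C\eta^4\log(1/\eta)$. This proves the claim for small $\eta$.
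\end{proof}

\subsubsection{The region of large jumps}

\begin{proposition}\label{prop:E3}
$[\one_{E_3}]_\Omega\le C\exp\big(-(\lambda_0+\zeta/(2m))T\big)$.
\end{proposition}

\begin{proof}
The variable $N$ is a function of $S$, so Lemma \ref{lem:comp} gives $[e^N]_\Omega\le[e^N]_B$. Define
\[
P'u(z):=\E_z[u(Z_1);\tau_B>1,\ S_1>K].
\]
Since $(S,L)$ has independent stationary increments, $[e^N]_B=\langle\M,(P+(e-1)P')^TP1\rangle$. For fixed noise, $z\mapsto Z_1$ has Jacobian $e^{-d\gamma}$. Minkowski's inequality then gives
\[
\|P'\|\le e^{d\gamma/2}\,\PP(S_1>K)\le2e^{d\gamma/2}\,\E[1-e^{-S_1/K}]\le CK^{-s}=C\eta^6 .
\]
By \eqref{eq:pert1},
\[
[\one_{E_3}]_\Omega\le e^{-\zeta n}[e^N]_B\le C\exp\big(T[-\lambda_0-\zeta/m+C\eta^6]\big).
\]
We conclude because $\zeta/m\ge\eta^5/(2R^2)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:FP}}

The spectral statement is Lemma \ref{lem:rate}. If $\A(\Omega)=0$, the inequality follows from Theorem \ref{thm:comparison}. Otherwise Propositions \ref{prop:E1}, \ref{prop:E2} and \ref{prop:E3} give, for all $n\ge1$,
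\[
Q_\Omega(nm+1)\le Ce^{-(\lambda_0+\delta)nm},\qquad
\delta:=\frac12\min\Big\{\e\eta,\ \eta^3,\ \frac\zeta m\Big\}\ge c\,\eta^{17+6/s}.
\]
Letting $n\to\infty$ and using Lemma \ref{lem:rate}, we get $\lambda(\Omega)\ge\lambda(B)+\delta$. As $\eta=c_0\A(\Omega)^{\kappa_1}$, the theorem holds with $\kappa=(17+6/s)\kappa_1$. \qed

\section{One-speed transport with anisotropic scattering}\label{sec:one}

In case (III) the particle moves at unit speed and collides at rate one. At a collision its velocity $v'$ is replaced by a sample of the density $k_g(\cdot,v')$.

\begin{theorem}\label{thm:needle}
Let $d\ge2$ and let $\LL$ be as in {\rm(III)}.
\begin{enumerate}[(a)]
\item For all $g\in[0,1)$ and $R>0$,
\[
\lambda(B_R)\ge\frac1{2R}\log\frac1{1-e^{-2R}} .
\]
\item If $\e:=1-g$ is small enough, there is a bounded convex open set $\Omega_\e$ with
\[
|\Omega_\e|\le C\e^{1/12},\qquad\lambda(\Omega_\e)\le C\e^{1/6}\log(1/\e),
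\]
where $C$ depends only on $d$.
\end{enumerate}
\end{theorem}

The rate $\lambda$ does not increase when the domain is enlarged. Dilating $\Omega_\e$ about one of its points up to the prescribed volume, we see that Theorem \ref{thm:needle} implies Theorem \ref{thm:main}(c).

\begin{proof}
(a) A particle which stays in $B_R$ must collide in every time interval of length $2R$. Hence $Q_{B_R}(2Rn)\le|B_R|(1-e^{-2R})^n$, and $Q_{B_R}$ is nonincreasing.

(b) The function $k_g(\cdot,v')$ is the Poisson kernel of the unit ball at the point $gv'$. Thus $\int v\,k_g(v,v')\dd v=gv'$, and consequently $\E[V_t\mid V_0]=e^{-\e t}V_0$. We use only the two bounds
\begin{equation}\label{eq:HG}
k_g\ge2^{-d}\e,\qquad\E|V_t-V_0|^2\le2\e t .
\end{equation}
Let $\ell:=\e^{-1/6}$ and $b:=16\,\ell^{3/2}\e^{1/2}=16\,\e^{1/4}$, with $\e$ so small that $b\le\min(1,\ell/4)$. By \eqref{eq:HG} and Markov's inequality, for any initial velocity,
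\begin{equation}\label{eq:straight}
\E\int_0^{2\ell}|V_r-V_0|\dd r\le\frac b4,\qquad
\PP\Big(\int_0^{2\ell}|V_r-V_0|\dd r\le\frac b2\Big)\ge\frac12 .
\end{equation}
Choose points $y_-,y_+$ at distance $\ell$. Let $\Omega_\e$ be the set of points at distance less than $3b$ from the segment $[y_-,y_+]$. It is convex, and $|\Omega_\e|\le C\ell b^{d-1}\le C\e^{1/12}$.

Start a particle in $B_b(y_-)$ with any velocity, and require three successive events.
\begin{enumerate}[1.]
\item The first collision happens before time $b$. This has probability at least $b/2$, and the collision point $y$ lies in $B_{2b}(y_-)$.
\item The new velocity is within $b/(8\ell)$ of $e:=(y_+-y)/|y_+-y|$. By \eqref{eq:HG}, the conditional probability is at least $c\,\e(b/\ell)^{d-1}$, with $c=c(d)$.
\item Restart time at this collision and put $t_*:=|y_+-y|\in[\ell/2,2\ell]$. We require $\int_0^{t_*}|V_r-V_0|\dd r\le b/2$. By \eqref{eq:straight}, the conditional probability is at least $1/2$.
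\end{enumerate}
On these events,
\[
|X_r-(y+re)|\le2\ell\cdot\frac b{8\ell}+\frac b2=\frac{3b}4\qquad\text{for }0\le r\le t_* .
\]
The segment $[y,y_+]$ lies within $2b$ of $[y_-,y_+]$. So the particle remains in $\Omega_\e$ and is in $B_b(y_+)$ at a stopping time which is at least $\ell/2$. Since $b\ge\e$ and $b/\ell\ge\e$, this crossing has probability at least $c\,\e^{d+1}$. The same holds with $y_-$ and $y_+$ exchanged. By the strong Markov property,
\[
Q_{\Omega_\e}(n\ell/2)\ge|B_b|\,(c\,\e^{d+1})^n\qquad\text{for all }n\ge1 .
\]
Therefore $\lambda(\Omega_\e)\le\frac2\ell\log\frac1{c\,\e^{d+1}}\le C\e^{1/6}\log(1/\e)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM} R. Ba\~nuelos, R. Lata{\l}a and P. J. M\'endez-Hern\'andez, A Brascamp--Lieb--Luttinger-type inequality and applications to symmetric stable processes, \emph{Proc. Amer. Math. Soc.} 129 (2001), 2997--3008.

\bibitem{BM} R. Ba\~nuelos and P. J. M\'endez-Hern\'andez, Symmetrization of L\'evy processes and applications, \emph{J. Funct. Anal.} 258 (2010), 4026--4051.

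\bibitem{BGNW} T. Batisse, A. Guillin, B. Nectoux and L. Wu, On some topological and spectral properties of kinetic Langevin processes driven by L\'evy noises, arXiv:2604.05598 (2026).

\bibitem{BLL} H. J. Brascamp, E. H. Lieb and J. M. Luttinger, A general rearrangement inequality for multiple integrals, \emph{J. Funct. Anal.} 17 (1974), 227--237.

\bibitem{BDV} L. Brasco, G. De Philippis and B. Velichkov, Faber--Krahn inequalities in sharp quantitative form, \emph{Duke Math. J.} 164 (2015), 1777--1831.

\bibitem{BS} A. Burchard and M. Schmuckenschl\"ager, Comparison theorems for exit times, \emph{Geom. Funct. Anal.} 11 (2001), 651--692.

\bibitem{CMT} J. A. Ca\~nizo, S. Mischler and N. Tassi, Self-similarity and diffusive limits for linear kinetic equations: a Wild sum approach, arXiv:2605.24685 (2026).

\bibitem{Cor} N. Corngold, Some transient phenomena in thermalization. I. Theory, \emph{Nucl. Sci. Eng.} 19 (1964), 80--90.

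\bibitem{Dre} L. Dresner, Isoperimetric and other inequalities in the theory of neutron transport, \emph{J. Math. Phys.} 2 (1961), 829--847.

\bibitem{FMP} N. Fusco, F. Maggi and A. Pratelli, Stability estimates for certain Faber--Krahn, isocapacitary and Cheeger inequalities, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 8 (2009), 51--71.

\bibitem{GNR} M. Goldman, M. Novaga and B. Ruffini, The fractional Faber--Krahn inequality in sharp quantitative form, arXiv:2610.40232 (2026).

\bibitem{GNW} A. Guillin, B. Nectoux and L. Wu, Quasi-stationary distribution for strongly Feller Markov processes by Lyapunov functions and applications to hypoelliptic Hamiltonian systems, \emph{J. Eur. Math. Soc.} 26 (2024), 3047--3090.

\bibitem{HNR} F. Hamel, N. Nadirashvili and E. Russ, Rearrangement inequalities and applications to isoperimetric problems for eigenvalues, \emph{Ann. of Math.} 174 (2011), 647--755.

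\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{LRR1} T. Leli\`evre, M. Ramil and J. Reygner, A probabilistic study of the kinetic Fokker--Planck equation in cylindrical domains, \emph{J. Evol. Equ.} 22 (2022), article 38.

\bibitem{LRR2} T. Leli\`evre, M. Ramil and J. Reygner, Quasi-stationary distribution for the Langevin process in cylindrical domains, part I: existence, uniqueness and long-time convergence, \emph{Stochastic Process. Appl.} 144 (2022), 173--201.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{Lut} J. M. Luttinger, Generalized isoperimetric inequalities, \emph{J. Math. Phys.} 14 (1973), 586--593.

\bibitem{Rog} C. A. Rogers, A single integral inequality, \emph{J. London Math. Soc.} 32 (1957), 102--108.

\bibitem{Sch} H. H. Schaefer, \emph{Banach Lattices and Positive Operators}, Springer, 1974.

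\bibitem{Sur} D. Suragan, On spectral geometry for the one-speed particle transport operator, \emph{Comput. Math. Math. Phys.} 55 (2015), 844--847.

\end{thebibliography}
\end{document}
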